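# Amplitude equations for 3D double-diffusive convection: error estimates, mean flow and instability of travelling rolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Double-diffusive convection in an infinite three-dimensional layer with free-slip boundaries is studied at the onset of oscillations. For any finite number of rolls at arbitrary angles we derive amplitude equations coupled to a horizontal mean flow, with explicit coefficients. We prove that they approximate Boussinesq solutions of size $\varepsilon$ with error $O(\varepsilon^2)$, and the mean flow with error $O(\varepsilon^3)$, over times of order $\varepsilon^{-2}$. The equations contain a Reynolds stress term that is absent from the family proposed by Kozitskiy. An example shows that omitting it causes an error of the same order as the convection itself. We also find the limit of the equations as $\varepsilon\to0$. Finally, we prove that all small travelling rolls near onset are unstable in three dimensions, and compute the growth rate.

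## 1. Introduction

A liquid heated and salted from below can start to oscillate because heat diffuses faster than salt. This mechanism operates in the ocean and in the interiors of stars and giant planets [1]. Near the threshold the motion is usually described by equations for the slowly varying amplitudes of convective rolls.

Such equations were obtained for steady convection by Newell and Whitehead [2], and for two-dimensional oscillatory convection by Bretherton and Spiegel [3]. Zippelius and Siggia [4] showed that steady rolls between free-slip plates are coupled to a large-scale horizontal flow. Brand, Lomdahl and Newell [5] predicted from an envelope equation that travelling waves in isotropic systems are rarely stable to modulation along their crests. Kozitskiy [6] derived a family of equations for $n$ oscillatory rolls coupled to a horizontal stream function, and found irregular dynamics in its numerical solutions. These derivations are formal.

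Error estimates are known in other situations. They cover two-dimensional Bénard convection [7], recently also in a quasilinear version [8]. In one unbounded direction they cover counterpropagating waves [9, 10] and steady patterns coupled to a neutral long wave [11]. We know of no such estimate for the problem of [6]. Here the critical wave vectors fill a circle, the rolls have different group velocities, and the mean flow is undamped at large scales. By a count of orders, the Reynolds stress could make the mean flow $1/\varepsilon$ times larger than a cubic theory permits.

The main idea of this article is that the solenoidal Reynolds stress of two waves is bounded by the frequency at which it oscillates. Integration by parts in time, as in the normal form method [12], then produces no small divisors. Combined with the separation of critical and damped modes of [7], this leads to a corrected family of amplitude equations and to a proof of its validity (Theorem 1). We then show that the family of [6] fails at leading order (Corollary 1), remove the small parameter from the equations (Proposition 2), and prove instability of the rolls in the Boussinesq system itself (Theorem 2).

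## 2. Formulation of the problem and basic equations

In the units of [6], the velocity $\mathbf v=(u,v,w)$ and the deviations $\theta,\xi$ of temperature and salinity satisfy

$$
\begin{aligned}
&\mathbf v_t+\mathbf v\cdot\nabla\mathbf v=-\nabla p+\sigma\Delta\mathbf v+\sigma(R_T\theta-R_S\xi)\mathbf e_z,\qquad \operatorname{div}\mathbf v=0,\\
&\theta_t+\mathbf v\cdot\nabla\theta=w+\Delta\theta,\qquad \xi_t+\mathbf v\cdot\nabla\xi=w+\tau\Delta\xi,
\end{aligned}\tag{1}
$$

with $u_z=v_z=w=\theta=\xi=0$ at $z=0,1$. Here $\sigma>0$ and $0<\tau<1$, and no mean horizontal pressure gradient is imposed.

Extend $u,v$ evenly and $w,\theta,\xi$ oddly to 2-periodic functions of $z$. For $\varphi=(\mathbf v,\theta,\xi)$ the system becomes

$$
\varphi_t=L\varphi+B(\varphi,\varphi),\qquad B(\varphi,\varphi')=-\tfrac12\mathbb P\operatorname{div}(\mathbf v\otimes\varphi'+\mathbf v'\otimes\varphi),\tag{2}
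$$

where $\mathbb P$ projects the velocity onto solenoidal fields.

Write $\mathbf x=(x,y)$. We consider absolutely convergent series in $e^{i(\mathbf k\cdot\mathbf x+\pi mz)}$, where $\mathbf k$ runs over any countable subset of $\mathbb R^2$. The norm $\|\varphi\|$ is the sum of the moduli of the coefficients, so it dominates $\sup|\varphi|$. For functions of the slow variables $\mathbf X=(X,Y)=\varepsilon\mathbf x$ we use the Banach algebras $\mathcal W^\beta$ with norms

$$
\|A\|_\beta=\sum_{\mathbf p}\langle\mathbf p\rangle^\beta|\hat A(\mathbf p)|,\qquad \langle\mathbf p\rangle=1+|\mathbf p|,\qquad \|A\|=\|A\|_0 .
$$

This setting includes periodic and quasiperiodic patterns. In Sections 3–8 the sums over wave vectors may also be read as integrals, which covers localized envelopes with the same proofs.

## 3. General frame of decomposition

Put $R_T=R_{Tc}(1+\varepsilon^2r_T)$ and $R_S=R_{Sc}(1+\varepsilon^2r_S)$ with fixed real $r_T,r_S$, and let $T=\varepsilon^2t$. Write

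$$
\varphi=\varepsilon f+\varepsilon^2g,
$$

where $f$ contains the vertical harmonics with odd $m$ and $g$ those with even $m$. Since $m$ is additive under multiplication, (2) is equivalent to

$$
\begin{aligned}
f&=e^{tL}f(0)+2\varepsilon^2\mathcal DB(f,g),\\
g&=e^{tL}g(0)+\mathcal DB(f,f)+\varepsilon^2\mathcal DB(g,g),
\end{aligned}\qquad
\mathcal DF=\int_0^te^{(t-t')L}F(t')\,dt'.\tag{3}
$$

Below, $C$ and $c$ denote positive constants independent of small $\varepsilon$.

## 4. The terms of the first order in $\varepsilon$

### 4.1. Dispersion relation

Let $k=|\mathbf k|$, $s=k^2+\pi^2m^2$ and $G=k^2/s$. The horizontal velocity perpendicular to $\mathbf k$ decays at the rate $\sigma s$. For $m\ge1$, the operator $L$ acts on $(w,\theta,\xi)$ by the matrix

$$
M(s,G)=\begin{pmatrix}-\sigma s&\sigma R_TG&-\sigma R_SG\\1&-s&0\\1&0&-\tau s\end{pmatrix}.\tag{4}
$$

Its eigenvalues are $s\mu$, where, with $\eta=k^2/s^3$,

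$$
(\mu+\sigma)(\mu+1)(\mu+\tau)+\sigma\eta\,[R_S(\mu+1)-R_T(\mu+\tau)]=0.\tag{5}
$$

The maximum $\eta_c=4/(27\pi^4)$ of $\eta$ is attained only at $m=1$, $k=k_c=\pi/\sqrt2$. The onset of oscillations is given by

$$
R_{Tc}=\frac{\sigma+\tau}{1+\sigma}R_{Sc}+\frac{(1+\tau)(\sigma+\tau)}{\sigma\eta_c},\qquad
b^2=\frac{1-\tau}{1+\sigma}\,\sigma\eta_cR_{Sc}-\tau^2>0.\tag{6}
$$

The inequality in (6) is our only condition on $R_{Sc}$. At this point the polynomial (5) equals $(\mu^2+b^2)(\mu+S)$, where $S=1+\sigma+\tau$. The Hopf frequency is $\omega=b\varkappa^2$, with $b>0$ and $\varkappa^2=3k_c^2$.

Write (5) as $\mu^3+S\mu^2+c_1\mu+c_0$. The Hurwitz quantities $c_0$ and $Sc_1-c_0$ are affine in $\eta$. For $\varepsilon=0$ they are positive at $\eta=0$ and nonnegative at $\eta_c$. Hence all modes with $m\geq1$ and $\eta<\eta_c$ are damped.

### 4.2. Critical wavenumbers

Let $\lambda(k)$ be the eigenvalue near $i\omega$. Near $k_c$ we have $\eta/\eta_c=1-\frac13(k^2/k_c^2-1)^2+\cdots$. For $|\mathbf k_j|=k_c$ and $\mathbf n_j=\mathbf k_j/k_c$, implicit differentiation of (5) therefore gives

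$$
\lambda(|\mathbf k_j+\varepsilon\mathbf p|)=i\omega+2ib\varepsilon\,\mathbf k_j\cdot\mathbf p+\varepsilon^2\big[r+ib|\mathbf p|^2-\alpha_1(\mathbf n_j\cdot\mathbf p)^2\big]+O(\varepsilon^3\langle\mathbf p\rangle^3).\tag{7}
$$

With $\mu=ib$, the coefficients are

$$
r=\varkappa^2\sigma\eta_c\frac{r_TR_{Tc}(\mu+\tau)-r_SR_{Sc}(\mu+1)}{2\mu(\mu+S)},\qquad
\alpha_1=\frac{2(\mu+\sigma)(\mu+1)(\mu+\tau)}{\mu(\mu+S)}.\tag{8}
$$

They agree with those of [6] at $k=k_c$. In particular,

$$
\operatorname{Re}\alpha_1=\frac{2(1+\sigma)(1+\tau)(\sigma+\tau)}{S^2+b^2}>0,\qquad
\frac{\partial\operatorname{Re}\lambda}{\partial R_T}=\frac{\varkappa^2\sigma\eta_c(1+\sigma)}{2(S^2+b^2)}>0 .
$$

Put $\nu=\operatorname{Im}\lambda$. On a sufficiently thin fixed annulus $\mathcal K=\{|k-k_c|\le\delta\}$ we have

$$
\operatorname{Re}\lambda\le C\varepsilon^2,\qquad |\nu-\omega|\le\omega/2,\qquad |\nu(k)-\nu(k')|\ge\tfrac b2|k^2-k'^2|.\tag{9}
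$$

The corresponding eigenfunctions are

$$
E(\mathbf k)=\Big(\frac{i\pi\mathbf k}{k^2}\cos\pi z,\ \sin\pi z,\ \frac{\sin\pi z}{\lambda+s},\ \frac{\sin\pi z}{\lambda+\tau s}\Big)e^{i\mathbf k\cdot\mathbf x}.\tag{10}
$$

A field $\sum_{\mathbf k\in\mathcal K}a_{\mathbf k}E(\mathbf k)+\text{c.c.}$ is called *critical*. Let $\Pi_c$ be the spectral projection onto critical fields, $\Pi_0$ the projection onto $m=0$ (the *mean flow*), and $\Pi_s=1-\Pi_c-\Pi_0$. All three are bounded in $\|\cdot\|$.

On the mean flow $L=\sigma\Delta$. On the range of $\Pi_s$ the symbol of $e^{tL}$ is bounded by $Ce^{-cst}$. For bounded $s$ this follows from Section 4.1 and compactness. For large $s$ it follows from the energy inequality, because the coupling terms in (1) are of order zero.

### 4.3. Shape of the cells

Fix distinct vectors $\mathbf k_1,\dots,\mathbf k_n$ of length $k_c$. With $E_j=e^{i\omega t}E(\mathbf k_j)|_{\varepsilon=0}$, put

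$$
\varphi_1=\sum_{j=1}^nA_j(\mathbf X,T)E_j+\text{c.c.}\tag{11}
$$

Suppose that four vectors of length $k_c$ satisfy $\mathbf k_l+\mathbf k_{m}=\mathbf k_{q}+\mathbf k$. A chord that is not a diameter is determined by its midpoint. So either the two pairs coincide, or both sums vanish.

We therefore assume that the set $\{\mathbf k_j\}$ either has no opposite pair or is symmetric under $\mathbf k\mapsto-\mathbf k$. This is no restriction, because rolls with zero initial amplitude can be added. Every vector $\mathbf k_l+\mathbf k_m-\mathbf k_q$ on the critical circle then belongs to the set. We decrease $\delta$ so that the other vectors of this form are at distance at least $2\delta$ from the circle, and so that $|\mathbf k_j-\mathbf k_l|\ge3\delta$ for $j\ne l$.

## 5. Estimates of the secular terms

### 5.1. Reynolds stress

Let $P$ be the horizontal projection with symbol $P(\mathbf q)=1-\mathbf q\mathbf q^{\mathsf T}/|\mathbf q|^2$, and set $P(0)=0$. The conjugate of $E(\mathbf k)$ is regarded as a wave with wave vector $-\mathbf k$ and frequency $-\nu(k)$.

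**Lemma 1.** *Let $E,E'$ be critical waves or their conjugates, with wave vectors $\mathbf k,\mathbf k'$ and frequencies $\nu,\nu'$. Put $\mathbf q=\mathbf k+\mathbf k'$. Then*

$$
2\Pi_0B(E,E')=-\frac{i\pi^2}{2}\,\frac{k^2-k'^2}{k^2k'^2}\,P(\mathbf q)\mathbf k\;e^{i\mathbf q\cdot\mathbf x}.\tag{12}
$$

*Consequently $\|\Pi_0B(E,E')\|\le C|\nu+\nu'|$.*

*Proof.* The mean of $\cos^2\pi z$ is $1/2$, so the coefficient on the left is

$$
\frac{i\pi^2}{2k^2k'^2}P(\mathbf q)\big[(\mathbf q\cdot\mathbf k)\mathbf k'+(\mathbf q\cdot\mathbf k')\mathbf k\big].
$$

Now use $P(\mathbf q)\mathbf k'=-P(\mathbf q)\mathbf k$ and $\mathbf q\cdot(\mathbf k'-\mathbf k)=k'^2-k^2$. The bound follows from (9). ∎

### 5.2. A norm for the amplitudes

For a function $a(t)$ with an assigned real frequency $\nu$, put

$$
[a]_t=|a(0)|+\int_0^t|\dot a-i\nu a|\,dt'.
$$

Then $|a(t)|\le[a]_t$.

**Lemma 2.** *(a) Let $\dot a=(i\nu+\rho)a+F$, where $\operatorname{Re}\rho\le\rho_0$ and $|\rho|\le C_0(\rho_0+|\operatorname{Re}\rho|)$ for some $\rho_0\ge0$. Then*

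$$
[a]_t+|\rho|\int_0^t|a|\le C\Big(|a(0)|+\int_0^t|F|\Big),
$$

*where $C$ depends only on $C_0$ and on an upper bound for $\rho_0t$.*

*(b) If $a,a'$ have frequencies $\nu,\nu'$ and $d\ge0$, then*

$$
|d+i(\nu+\nu')|\,\Big|\int_0^te^{-d(t-t')}aa'\,dt'\Big|\le2[a]_t[a']_t .
$$

*Proof.* (a) Use variation of constants and the bound $|\rho|\int_0^te^{t'\operatorname{Re}\rho}dt'\le C$.

(b) The function $h=e^{-i(\nu+\nu')t}aa'$ satisfies $|\dot h|\le\frac{d}{dt}([a]_t[a']_t)$. Integration by parts bounds the left side by $|h(t)|+|h(0)|+\int_0^t|\dot h|$. ∎

For a critical field put $[f]_t=\sum_{\mathbf k}[a_{\mathbf k}]_t$, with the frequencies $\nu(k)$.

**Lemma 3.** *Let $t\le T_0/\varepsilon^2$. For all fields, $\|\Pi_cB(\varphi,\varphi')\|\le C\|\varphi\|\|\varphi'\|$ and*

$$
\begin{aligned}
\|\Pi_s\mathcal DB(\varphi,\varphi')\|&\le C\int_0^t(t-t')^{-1/2}e^{-c(t-t')}\|\varphi\|\|\varphi'\|\,dt',\\
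\|\Pi_0\mathcal DB(\varphi,\varphi')\|&\le C\int_0^t(t-t')^{-1/2}\|\varphi\|\|\varphi'\|\,dt'.
\end{aligned}\tag{13}
$$

*For critical fields,*

$$
[f]_t\le C\Big(\|f(0)\|+\int_0^t\|(\partial_t-L)f\|\,dt'\Big),\tag{14}
$$

$$
\|\mathcal DB(f,f')(t)\|\le C[f]_t[f']_t .\tag{15}
$$

*Proof.* The symbol of $B$ is bounded by $C\sqrt s$ at the output wave vector. This and the semigroup bounds of Section 4.2 give the first three inequalities. Inequality (14) is Lemma 2(a) with $\rho=\operatorname{Re}\lambda$ and $\rho_0=C\varepsilon^2$.

In (15) only the harmonics $m=0,2$ occur. For $m=2$ use (13). For $m=0$ apply Lemma 1 and Lemma 2(b), with $d=\sigma|\mathbf q|^2$, to each pair of waves, and sum. ∎

The first three inequalities also give, by contraction, a unique local solution of (3). It continues as long as its norm stays bounded. Inequality (15) improves on (13) by the factor $\sqrt t\sim1/\varepsilon$, and this gain is what the error estimate needs.

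## 6. Equations at $\varepsilon^2$

### 6.1. Second harmonics

In this subsection and in Section 7 we set $\varepsilon=0$ and treat the amplitudes as constants. Let

$$
e=(1,\theta_0,\xi_0)^{\mathsf T},\qquad \theta_0=(i\omega+\varkappa^2)^{-1},\qquad \xi_0=(i\omega+\tau\varkappa^2)^{-1}.
$$

Take two of the waves $E_j,\bar E_j$. Denote their wave vectors by $\mathbf k,\mathbf k'$, their $(w,\theta,\xi)$ components by $e_1,e_2\in\{e,\bar e\}$, and the sum of their frequencies by $\Omega$. Put

$$
\gamma=\mathbf k\cdot\mathbf k'/k_c^2,\qquad \mathbf Q=\mathbf k+\mathbf k',\qquad |\mathbf Q|^2=\pi^2(1+\gamma).
$$

Apart from the exponential factor, the sum of their two mutual advection terms has the components

$$
\text{horizontal: }\ i\mathbf Q\,[(1-\gamma)\cos2\pi z-(1+\gamma)],\qquad
(w,\theta,\xi):\ \tfrac\pi2(1-\gamma)(e_1+e_2)\sin2\pi z .
$$

The part independent of $z$ is a gradient. Projecting the remaining velocity onto the solenoidal field $(2\pi i\mathbf Q|\mathbf Q|^{-2}\cos2\pi z,\ \sin2\pi z)$ gives the coefficient $3\pi(1-\gamma)G_\gamma$, where $G_\gamma=(1+\gamma)/(5+\gamma)$. The forced harmonic therefore has the $(w,\theta,\xi)$ components

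$$
\mathbf y=-\tfrac\pi2(1-\gamma)(i\Omega-M_\gamma)^{-1}D_\gamma(e_1+e_2),\tag{16}
$$

where $M_\gamma=M(\pi^2(5+\gamma),G_\gamma)$ and $D_\gamma=\operatorname{diag}(3G_\gamma,1,1)$. The inverse exists by Section 4.1. The harmonic vanishes for $\gamma=1$, and its velocity vanishes for $\gamma=-1$.

Multiply each harmonic by the two corresponding amplitudes, sum over unordered pairs, and call the result $\varphi_2^s$. We put

$$
\varphi_2=\varphi_2^s+\mathbf U(\mathbf X,T),
$$

where $\mathbf U$ is a real solenoidal horizontal velocity.

### 6.2. Mean flow

The stress (12) vanishes for unmodulated rolls. For two Fourier components $\mathbf k=\mathbf k_j+\varepsilon\mathbf p$ and $\mathbf k'=\mathbf k_j+\varepsilon\mathbf p'$ of one roll, we keep the factor $k^2-k'^2$ exactly and evaluate the others at $\mathbf k_j$. This leads to

$$
(\partial_t+\sigma\varepsilon^2|\mathbf q|^2)\hat{\mathbf U}(\mathbf q)=-\frac{i}{k_c^2}\sum_j\sum_{\mathbf p-\mathbf p'=\mathbf q}(k^2-k'^2)\,P(\mathbf q)\mathbf k_j\,\hat A_j(\mathbf p)\overline{\hat A_j(\mathbf p')}.\tag{17}
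$$

Both terms of $k^2-k'^2=2\varepsilon\,\mathbf k_j\cdot\mathbf q+\varepsilon^2(|\mathbf p|^2-|\mathbf p'|^2)$ are needed, because the first vanishes for modulations along the crests.

## 7. Equations at $\varepsilon^3$

Let the harmonic (16) interact with a third wave, of wave vector $\mathbf k''$, such that $|\mathbf Q+\mathbf k''|=k_c$. Then $\mathbf Q\cdot\mathbf k''=-|\mathbf Q|^2/2$.

Advection of the wave by the harmonic is proportional to the operator $\pi\cos2\pi z+\sin2\pi z\,\partial_z$. On $\sin\pi z$ and $\cos\pi z$ it produces only $m=3$.

Advection of the harmonic by the wave is the operator $\pi(1+\gamma)\cos\pi z+\sin\pi z\,\partial_z$. Its $m=1$ part takes $\sin2\pi z$ to $-\frac\pi2(1-\gamma)\sin\pi z$, and acts in the same way on the cosine. The projection $\mathbb P$ then multiplies the vertical velocity by

$$
\frac{k_c^2}{\varkappa^2}\Big(1+\frac{2\pi^2\,\mathbf Q\cdot(\mathbf Q+\mathbf k'')}{k_c^2|\mathbf Q|^2}\Big)=1 .
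$$

Thus the resonant forcing of $(w,\theta,\xi)$ is $\frac\pi2(1-\gamma)\mathbf y$. This also holds for $\mathbf Q=0$, where the harmonic has no velocity.

Let $\ell$ be the left eigenvector proportional to $(3,\ \sigma R_{Tc}\theta_0,\ -\sigma R_{Sc}\xi_0)$, with $\ell e=1$ and $\ell\bar e=0$. Pairs with $\Omega=2\omega$ and $\Omega=0$ contribute, respectively,

$$
\begin{aligned}
H_+(\gamma)&=-\tfrac{\pi^2}2(1-\gamma)^2\,\ell(2i\omega-M_\gamma)^{-1}D_\gamma e,\\
H_0(\gamma)&=\tfrac{\pi^2}2(1-\gamma)^2\,\ell M_\gamma^{-1}D_\gamma\operatorname{Re}e .
\end{aligned}\tag{18}
$$

Since $(0,\operatorname{Re}\theta_0,\tau^{-1}\operatorname{Re}\xi_0)^{\mathsf T}=-b^{-1}\operatorname{Im}e$, the self-interaction coefficient is

$$
\alpha_2=H_0(-1)=\frac{\ell\operatorname{Im}e}{2b}=-\frac{i}{4b},
$$

as in [6].

Write $\gamma_{jl}=\mathbf n_j\cdot\mathbf n_l$, and let $j'$ denote the roll opposite to $j$. Summing over the three pairings in each resonant triple of Section 4.3 gives

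$$
\begin{aligned}
N_j(A)={}&\alpha_2|A_j|^2A_j+\sum_{l\ne j}\big[\alpha_2+H_+(\gamma_{jl})+H_0(-\gamma_{jl})\big]|A_l|^2A_j\\
&+\sum_{\{l,l'\}\ne\{j,j'\}}\big[H_+(-1)+H_0(\gamma_{jl})+H_0(-\gamma_{jl})\big]A_lA_{l'}\bar A_{j'} .
\end{aligned}\tag{19}
$$

The last sum runs over unordered opposite pairs and is absent if there are none. The mean flow contributes the Doppler term $2B(E_j,\mathbf U)=-i(\mathbf k_j\cdot\mathbf U)E_j$.

## 8. The $A_j\mathbf U$-family of amplitude equations

### 8.1. The equations

Let $\nabla_\perp,\Delta_\perp$ act on $\mathbf X$, and put $\partial_j=\mathbf n_j\cdot\nabla_\perp$. Formulas (7), (17) and (19) give the family

$$
\boxed{\begin{aligned}
\partial_TA_j&=\frac{2b}{\varepsilon}\mathbf k_j\cdot\nabla_\perp A_j+(r-ib\Delta_\perp+\alpha_1\partial_j^2)A_j-i(\mathbf k_j\cdot\mathbf U)A_j+N_j(A),\\
\partial_T\mathbf U&=\sigma\Delta_\perp\mathbf U-\frac2{k_c^2}P\sum_{j=1}^n\mathbf k_j\Big[\frac1\varepsilon\mathbf k_j\cdot\nabla_\perp|A_j|^2+\operatorname{Im}(\bar A_j\Delta_\perp A_j)\Big].
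\end{aligned}}\tag{20}
$$

The stream function of [6] corresponds to $(\Psi_Y,-\Psi_X)=\varepsilon\mathbf U$. The first term in the square brackets reproduces the vorticity source of [6]. The second is missing there, although a term of this type is known for steady rolls [4]. The Jacobians and the strain term of [6] are of higher order when $\mathbf U$ is bounded.

Despite the factors $1/\varepsilon$, the solutions of (20) are bounded uniformly in $\varepsilon$.

**Proposition 1.** *Let $\beta\ge0$. For initial data in a bounded subset of $\mathcal W^\beta$, system (20) has a unique solution in $C([0,T_0];\mathcal W^\beta)$. The time $T_0>0$ and the bound on the solution are independent of $\varepsilon$.*

*Proof.* Work in the time $T\le1$. Assign to $\hat A_j(\mathbf p)$ the frequency $\nu=b\varepsilon^{-2}(|\mathbf k_j+\varepsilon\mathbf p|^2-k_c^2)$, and put

$$
|||A|||=\sum_{j,\mathbf p}\langle\mathbf p\rangle^\beta[\hat A_j(\mathbf p)]_{T_0}.
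$$

By (17), the coefficient in the equation for $\mathbf U$ is bounded by $C|\nu-\nu'|$. Lemma 2(b) gives

$$
\|\mathbf U(T)\|_\beta\le\|\mathbf U(0)\|_\beta+C|||A|||^2 .
$$

Insert $A$ and this $\mathbf U$ into the nonlinear terms of the first equation, and let $A^{\rm new}$ solve the resulting linear problem. Since $\operatorname{Re}\alpha_1>0$, Lemma 2(a) applies with $\rho=r-\alpha_1(\mathbf n_j\cdot\mathbf p)^2$. It gives

$$
|||A^{\rm new}|||\le C\|A(0)\|_\beta+CT_0\big(\|\mathbf U(0)\|_\beta+|||A|||^2\big)|||A||| .
$$

The estimates are multilinear, so they also apply to differences. Hence the map is a contraction on a ball for small $T_0$. By Lemma 2(a), every continuous solution has finite $|||A|||$, which gives uniqueness. ∎

### 8.2. The approximation theorem

**Theorem 1.** *Fix parameters satisfying (6), wave vectors as in Section 4.3, and any $T_0,K>0$. There are $\varepsilon_0,C>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$.*

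*Let $(A,\mathbf U)\in C([0,T_0];\mathcal W^3)$ solve (20) with norm at most $K$, and define $\varphi_1$ by (11). Let $\varphi(0)$ be any real initial state with solenoidal velocity such that*

$$
\|\varphi(0)-\varepsilon\varphi_1(0)\|\le K\varepsilon^2,\qquad \|\Pi_0\varphi(0)-\varepsilon^2\mathbf U(0)\|\le K\varepsilon^3 .
$$

*Then the solution of (1) exists for $0\le t\le T_0/\varepsilon^2$, and throughout this interval*

$$
\|\varphi-\varepsilon\varphi_1\|\le C\varepsilon^2,\qquad \|\Pi_0\varphi-\varepsilon^2\mathbf U\|\le C\varepsilon^3 .\tag{21}
$$

For the proof put $a_{j\mathbf p}=e^{i\omega t}\hat A_j(\mathbf p,\varepsilon^2t)$ and

$$
\tilde f=\sum_j\sum_{\varepsilon|\mathbf p|\le\delta}a_{j\mathbf p}E(\mathbf k_j+\varepsilon\mathbf p)+\text{c.c.},\qquad
\tilde g=e^{tL}g(0)+\mathcal DB(\tilde f,\tilde f).
$$

By Lemma 4(i) below, $\varepsilon\tilde f(0)+\varepsilon^2\mathbf U(0)$ is an example of an admissible initial state, after enlarging $K$ if necessary.

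### 8.3. The residual

**Lemma 4.** *Under the assumptions of Theorem 1, the following hold for $t\le T_0/\varepsilon^2$.*

*(i) $\|\tilde f-\varphi_1\|\le C\varepsilon$ and $[\tilde f]_t\le C$.*

*(ii) $\|\Pi_0\tilde g-\mathbf U\|\le C\varepsilon$ and $\|\tilde g-\varphi_2\|\le C(\varepsilon+e^{-ct})$.*

*(iii) There is a critical field $\chi$ with $\|\chi\|\le C$ such that*

$$
\|(\partial_t-L)(\tilde f+\varepsilon^2\chi)-2\varepsilon^2\Pi_cB(\varphi_1,\varphi_2)\|\le C\varepsilon^3 .
$$

*Proof.* We use two facts repeatedly. First, (20) gives $\|\partial_tA_j\|+\|\partial_t\mathbf U\|\le C\varepsilon$. Second, consider envelopes bounded in $\mathcal W^1$. Discarding their modes with $\varepsilon|\mathbf p|>\delta$ causes an error $O(\varepsilon)$. So does replacing a smooth symbol, on the remaining modes, by its value at $\varepsilon=0$.

(i) The first bound follows from the second fact. Put $F_j=N_j-i(\mathbf k_j\cdot\mathbf U)A_j$. By (7) and (20), for $\varepsilon|\mathbf p|\le\delta$,

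$$
\dot a_{j\mathbf p}-\lambda a_{j\mathbf p}=\varepsilon^2e^{i\omega t}\hat F_j(\mathbf p)+O\big(\varepsilon^3\langle\mathbf p\rangle^3|\hat A_j(\mathbf p)|\big).\tag{22}
$$

Also $|\operatorname{Re}\lambda|\le C\varepsilon^2\langle\mathbf p\rangle^2$, so that $|\dot a_{j\mathbf p}-i\nu a_{j\mathbf p}|\le C\varepsilon^2(\langle\mathbf p\rangle^2|\hat A_j|+|\hat F_j|)$. Summation and integration give the stronger bound

$$
\sum_j\sum_{\varepsilon|\mathbf p|\le\delta}\langle\mathbf p\rangle[a_{j\mathbf p}]_t\le C.\tag{23}
$$

(ii) The fields $\Pi_0\tilde g$ and $\mathbf U$ solve heat equations whose initial data differ by $O(\varepsilon)$. Their sources, given by (12) and (17), differ by three kinds of terms.

- *Products $a_{j\mathbf p}\bar a_{j\mathbf p'}$ present in both sources.* The coefficients differ by at most $C\varepsilon\langle\mathbf p\rangle\langle\mathbf p'\rangle|k^2-k'^2|$. By (9), Lemma 2(b) and (23), the total contribution is $O(\varepsilon)$.
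- *All other products in $B(\tilde f,\tilde f)$.* Their coefficients (12) are $O(\varepsilon\langle\mathbf p\rangle\langle\mathbf p'\rangle)$. Either $|\nu+\nu'|\ge\omega$, or the total wave vector has length at least $\delta$. Lemma 2(b) and (23) again give $O(\varepsilon)$.
- *Terms of (17) with $\varepsilon\max(|\mathbf p|,|\mathbf p'|)>\delta$.* Here $|k^2-k'^2|\le C\varepsilon^3\langle\mathbf p\rangle^3\langle\mathbf p'\rangle^3$. Direct integration in time gives $O(\varepsilon)$.

This proves the first bound.

Each term of $\Pi_sB(\tilde f,\tilde f)$ has the form $e^{i\Omega t}h(t)V$. Here $\Omega\in\{0,\pm2\omega\}$, $h$ is a product of two Fourier coefficients of the envelopes, and $V$ is a mode with $m=2$. With $V_1=(i\Omega-L)^{-1}V$,

$$
\mathcal D(e^{i\Omega t}hV)=e^{i\Omega t}hV_1-e^{tL}h(0)V_1-\mathcal D(e^{i\Omega t}\dot hV_1).
$$

After summation, the last two terms are $O(e^{-ct})$ and $O(\varepsilon)$. The coefficient of $V_1$ is smooth in the two wave vectors and in $\varepsilon$, so the first terms sum to $\varphi_2^s+O(\varepsilon)$. Finally, $\|e^{tL}\Pi_sg(0)\|\le Ce^{-ct}$.

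(iii) Products of components of $\varphi_1$ and $\varphi_2$ are finite sums of terms $e^{i(\mathbf Q\cdot\mathbf x+\Omega t)}J(\mathbf X,T)$, multiplied by vertical harmonics. Here $\Omega\in\{\pm\omega,\pm3\omega\}$, $\|J\|_1\le C$ and $\|\partial_tJ\|\le C\varepsilon$. Accordingly,

$$
2\Pi_cB(\varphi_1,\varphi_2)=\sum_\Omega\sum_{\mathbf k\in\mathcal K}e^{i\Omega t}h_{\Omega\mathbf k}(t)E(\mathbf k)+\text{c.c.},
$$

with $\sum|h_{\Omega\mathbf k}|\le C$ and $\sum|\dot h_{\Omega\mathbf k}|\le C\varepsilon$.

For $\Omega=\omega$, Section 4.3 shows that $\mathbf Q$ is either some $\mathbf k_j$ or at distance at least $2\delta$ from the circle. Terms of the second kind contribute $O(\varepsilon)$. In terms of the first kind we freeze the symbols and apply Section 7. Up to $O(\varepsilon)$ their sum is

$$
\sum_j\sum_{\varepsilon|\mathbf p|\le\delta}e^{i\omega t}\hat F_j(\mathbf p)E(\mathbf k_j+\varepsilon\mathbf p)+\text{c.c.}
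$$

By (22), this equals $\varepsilon^{-2}(\partial_t-L)\tilde f+O(\varepsilon)$.

For $\Omega\ne\omega$ we have $|i\Omega-\lambda|\ge c$ by (9). Put

$$
\chi=\sum_{\Omega\ne\omega}\sum_{\mathbf k\in\mathcal K}\frac{e^{i\Omega t}h_{\Omega\mathbf k}}{i\Omega-\lambda(k)}E(\mathbf k)+\text{c.c.}
$$

Then $(\partial_t-L)\chi$ equals the remaining terms up to $O(\varepsilon)$. ∎

### 8.4. Proof of Theorem 1

Write

$$
f=\tilde f+R+h,\qquad R=\Pi_cf-\tilde f-\varepsilon^2\chi,\qquad h=\Pi_sf+\varepsilon^2\chi .
$$

Initially $\|R\|+\|h\|\le C\varepsilon$. By Lemma 4 there is a constant $K_1\geq1+\sup_t(\|\varphi_1\|+\|\tilde g\|)$ independent of $\varepsilon$. Consider the maximal interval in $[0,T_0/\varepsilon^2]$, starting at $0$, on which

$$
\|f\|\le K_1,\qquad \|g\|\le K_1,\qquad [R]_t\le1.\tag{24}
$$

On this interval (3) and (13) give $\|h\|\le C(\varepsilon e^{-ct}+\varepsilon^2)$. Hence $\|f-\varphi_1\|\le C(\varepsilon+[R]_t)$.

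The second equation of (3) gives

$$
g-\tilde g=\mathcal DB(2\tilde f+R,R)+\mathcal DB(2f-h,h)+\varepsilon^2\mathcal DB(g,g).
$$

The first term is at most $C[R]_t$ by (15). The other two have even $m$, so (13) bounds them by

$$
C\int_0^t(t-t')^{-1/2}(\varepsilon e^{-ct'}+\varepsilon^2)\,dt'\le C\varepsilon .
$$

Thus

$$
\|g-\tilde g\|\le C(\varepsilon+[R]_t).\tag{25}
$$

By Lemma 4(iii),

$$
(\partial_t-L)R=2\varepsilon^2\Pi_c\big[B(f,g)-B(\varphi_1,\varphi_2)\big]+O(\varepsilon^3).
$$

Using (14), (25) and Lemma 4(ii), we obtain

$$
[R]_t\le C\varepsilon+C\varepsilon^2\int_0^t\big(\varepsilon+e^{-ct'}+[R]_{t'}\big)\,dt' .
$$

Gronwall's inequality gives $[R]_t\le C\varepsilon$. For small $\varepsilon$ all three inequalities in (24) are therefore strict, and the interval is the whole of $[0,T_0/\varepsilon^2]$. The estimates (21) now follow from $\|f-\varphi_1\|\le C\varepsilon$, (25) and Lemma 4(ii). ∎

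## 9. Special cases of the amplitude equations

### 9.1. Rolls modulated along their crests

Take $n=1$ and $\mathbf k_1=(k_c,0)$. Let $A$ and $\mathbf U=(W/k_c,0)$ depend only on $Y$ and $T$. Then $\varepsilon$ drops out of (20):

$$
\begin{aligned}
A_T&=rA-ibA_{YY}-\frac i{4b}|A|^2A-iWA,\\
W_T&=\sigma W_{YY}-2\operatorname{Im}(\bar AA_{YY}).
\end{aligned}\tag{26}
$$

In [6] the source of vorticity is proportional to $(|A|^2)_{XY}$, which vanishes here. For zero initial mean flow that family predicts $\Psi\equiv0$. Its amplitude $A^0$ solves the first equation of (26) with $W=0$.

**Corollary 1.** *Let $A(0)=A^0(0)=1+e^{iY}$ and $W(0)=0$, and let $\varphi$ be as in Theorem 1. For every sufficiently small fixed $T>0$, the approximation built from $A^0$ differs from $\varphi$ at $t=T/\varepsilon^2$ by at least $c\varepsilon$ in the supremum norm, for all small $\varepsilon$.*

*Proof.* The contraction in Proposition 1, with large $\beta$, shows that both solutions are three times continuously differentiable in $T$ near $0$. Equation (26) gives $W_T(0)=2\sin Y$. Therefore

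$$
A-A^0=-iT^2(1+e^{iY})\sin Y+O(T^3).
$$

The two approximations thus differ by at least $c\varepsilon$. By Theorem 1, the one built from $A$ has error $O(\varepsilon^2)$. ∎

### 9.2. Periodic envelopes and the limit $\varepsilon\to0$

Put $T_1=T/\varepsilon$ and introduce

$$
A_j(\mathbf X,T)=\tilde A_j(\mathbf X+2b\mathbf k_jT_1,T),\qquad
\mathbf Z=\mathbf U+\frac1{bk_c^2}P\sum_j\mathbf k_j|A_j|^2 .
$$

The second substitution removes the flow carried by the wave packets, as in the theory of internal waves [13]. Computing $\partial_T|A_j|^2$ from (20), we find

$$
\begin{aligned}
\partial_T\tilde A_j&=(r-ib\Delta_\perp+\alpha_1\partial_j^2)\tilde A_j+\big[N_j-i(\mathbf k_j\cdot\mathbf U)A_j\big](\mathbf X-2b\mathbf k_jT_1),\\
\partial_T\mathbf Z&=\sigma\Delta_\perp\mathbf U+\frac2{bk_c^2}P\sum_j\mathbf k_j\operatorname{Re}\big[\bar A_j(rA_j+\alpha_1\partial_j^2A_j+N_j)\big].
\end{aligned}\tag{27}
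$$

Express the right sides through $(\tilde A,\mathbf Z)$. They then depend on $\varepsilon$ only through shifts proportional to $T_1$. The *averaged system* is obtained by taking their mean over $T_1\in\mathbb R$ with $(\tilde A,\mathbf Z)$ fixed.

**Proposition 2.** *Fix doubly periodic initial data in $\mathcal W^3$, and an interval $[0,T_0]$ on which the solutions of (20) are uniformly bounded in $\mathcal W^3$. As $\varepsilon\to0$, the pair $(\tilde A,\mathbf Z)$ converges in $C([0,T_0];\mathcal W^2)$. The limit is the unique $\mathcal W^3$-bounded solution of the averaged system with these data.*

*Proof.* The right sides of (27) are bounded in $\mathcal W^1$, and on a lattice the embedding $\mathcal W^3\subset\mathcal W^2$ is compact. By interpolation and the Arzelà–Ascoli theorem, every sequence $\varepsilon\to0$ has a subsequence along which the solutions converge in $C([0,T_0];\mathcal W^2)$.

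In the time-integrated equations we may replace the solution by its limit, with an error tending to zero in $\mathcal W^0$. Each Fourier coefficient of the right side is then an absolutely convergent sum of terms with factors $e^{i\Omega T/\varepsilon}$. The Riemann–Lebesgue lemma removes those with $\Omega\ne0$. So the limit solves the averaged system.

For uniqueness, let $(A^*,\mathbf Z^*)$ be the difference of two solutions, and put

$$
\mathcal E(T)=\sum_{j,\mathbf p}\Big(\sup_{[0,T]}|\hat A^*_j(\mathbf p)|+\int_0^T(\mathbf n_j\cdot\mathbf p)^2|\hat A_j^*(\mathbf p)|\Big).
$$

Lemma 2(a) gives $\mathcal E(T)\le C\int_0^T(\|A^*\|+\|\mathbf Z^*\|)$. It also bounds the same quantity for each solution separately.

In the heat equation for $\mathbf Z^*$, the terms coming from $\Delta_\perp|A_j|^2$ are estimated using $\int_0^\infty\sigma|\mathbf q|^2e^{-\sigma|\mathbf q|^2T}dT\le1$. The other terms are integrated directly. This gives $\|\mathbf Z^*(T)\|\le C\mathcal E(T)$, and Gronwall's inequality gives $\mathcal E=0$. Uniqueness implies convergence of the whole family. ∎

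For one roll, let $\langle\cdot\rangle_X$ denote the mean over $X$ and put $W=\langle\mathbf k_1\cdot\mathbf U\rangle_X$. The limit is a dissipative equation of Davey–Stewartson type coupled to a viscous jet:

$$
\begin{aligned}
\tilde A_T&=(r-ib\Delta_\perp+\alpha_1\partial_X^2-iW)\tilde A+\frac ib\Big[\partial_Y^2\Delta_\perp^{-1}\big(|\tilde A|^2-\langle|\tilde A|^2\rangle_X\big)-\tfrac14|\tilde A|^2\Big]\tilde A,\\
W_T&=\sigma W_{YY}-2\big\langle\operatorname{Im}(\bar{\tilde A}\tilde A_{YY})\big\rangle_X .
\end{aligned}
$$

For squares and hexagons, the factor $|A_l|^2$ in $N_j$ is replaced by its average along lines parallel to $\mathbf k_j-\mathbf k_l$. The coupling between different rolls, which is local in [6], thus becomes nonlocal. Knobloch and De Luca [14] found this effect for counterpropagating waves in one dimension.

## 10. Instability of travelling rolls

### 10.1. The rolls

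Fix $R_S=R_{Sc}$. We seek two-dimensional solutions $\Phi(\zeta,z)$, with $\zeta=kx+\omega't$, that are $2\pi$-periodic in $\zeta$ and have zero mean velocity. At onset the kernel of $L-\omega\partial_\zeta$ on such fields is spanned by the wave (10) and its conjugate.

Lyapunov–Schmidt reduction, together with translation symmetry, gives one equation for the real amplitude $a$:

$$
a\big[\lambda(k;R_T)-i\omega'+a^2\alpha(a^2,k,R_T,\omega')\big]=0,\qquad \alpha(0,k_c,R_{Tc},\omega)=\alpha_2.\tag{28}
$$

Since $\partial\operatorname{Re}\lambda/\partial R_T>0$, it determines $R_T$ and $\omega'$ for all $(a,k)$ near $(0,k_c)$. Up to translations and rotations, these are all the small travelling rolls with parameters near onset. They have the form $\Phi=a\Phi_1+a^2\Phi_2+O(a^3)$, with $\Phi_1=E(k,0)e^{i\omega't}+\text{c.c.}$

### 10.2. Transverse perturbations

For $0<q<1/(\sqrt2\,b)$ consider the cubic equation

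$$
\Lambda^3+\sigma q^2\Lambda^2+\big(b^2q^4+\tfrac32q^2\big)\Lambda=\sigma q^4\big(\tfrac12-b^2q^2\big).\tag{29}
$$

Its right side is positive, and its left side increases from zero for $\Lambda\ge0$. It therefore has exactly one positive root $\Lambda_*(q)$.

**Theorem 2.** *Assume (6) and fix $0<q<1/(\sqrt2\,b)$. For every $(a,k)$ sufficiently close to $(0,k_c)$ with $a>0$, the linearization of (1) about the roll, in its moving frame, has an eigenvalue*

$$
a^2\big(\Lambda_*(q)+o(1)\big),\qquad (a,k)\to(0,k_c).
$$

*The eigenfunction has the period of the roll in $x$ and is proportional to $e^{iaqy}$. The roll is nonlinearly unstable in the periodic box with sides $2\pi/k$ and $2\pi/(aq)$.*

*Proof.* We use Lyapunov–Schmidt reduction, as in the sideband analysis of [15]. Put $l=aq$. The eigenvalue problem is

$$
(a^2\Lambda+\omega'\partial_\zeta-L)\psi=2B(\Phi,\psi),\qquad \psi\propto e^{ily}.
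$$

By incompressibility, the component of $\psi$ independent of $\zeta$ and $z$ is parallel to $\mathbf e_x$. Thus exactly three eigenvalues of $L-\omega'\partial_\zeta$ tend to zero. We write

$$
\psi=y_+E(k,l)e^{i\omega't}+y_-\overline{E(k,-l)}e^{-i\omega't}+\frac{aW}{k}\mathbf e_xe^{ily}+\psi_\perp ,
$$

with $\psi_\perp$ in the complementary spectral subspace.

On that subspace, for bounded $\Lambda$, the operator on the left has an inverse with symbol $O(1/s)$. The symbol is continuous in the parameters up to $l=0$. Since $B$ contains one derivative and $\Phi=O(a)$, a Neumann series gives $\psi_\perp=O(a)$. This field is linear in $(y_+,y_-,W)$ and holomorphic in $\Lambda$. As $(a,k)\to(0,k_c)$, the quotient $\psi_\perp/a$ tends to the linearized second harmonic of the two-dimensional problem, which has no $y$-velocity.

*The wave equations.* The terms of order $a$ in $B(\Phi,\psi)$ have even $m$ and do not project onto the two waves. The terms of order $a^2$ tend to the linearization of $\alpha_2|A|^2A-iWA$ at $A=1$, $W=0$. For $y_+$ this is $\alpha_2(2y_++y_-)-iW$. By (7) and (28),

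$$
\lambda\big(\sqrt{k^2+l^2}\big)-i\omega'=a^2\big(ibq^2-\alpha_2+o(1)\big).
$$

The equation for $y_-$ has the conjugate coefficients. Hence

$$
\Lambda y_\pm=\pm\big[ibq^2y_\pm+\alpha_2(y_++y_-)-iW\big]+o(1).\tag{30}
$$

*The jet equation.* The roll has no $y$-velocity. Averaging the $x$-momentum equation over $\zeta$ and $z$, and omitting the factor $e^{ily}$, gives

$$
(a^2\Lambda+\sigma l^2)\frac{aW}k=-il\,\operatorname{mean}(u_\Phi v_\psi).
$$

The $y$-velocity of $\psi_\perp$ is $o(a)$. So by (10) the mean equals $\frac{\pi^2al}{2k^3}(y_+-y_-)+o(a^2)$, and

$$
\Lambda W=-\sigma q^2W-iq^2(y_+-y_-)+o(1).\tag{31}
$$

In the variables $\rho=y_++y_-$ and $\vartheta=-i(y_+-y_-)$, the limit of (30)–(31) is

$$
\Lambda\rho=-bq^2\vartheta,\qquad \Lambda\vartheta=\Big(bq^2-\frac1{2b}\Big)\rho-2W,\qquad \Lambda W=-\sigma q^2W+q^2\vartheta .
$$

Its characteristic equation is

$$
(\Lambda+\sigma q^2)\big(\Lambda^2+b^2q^4-\tfrac12q^2\big)+2q^2\Lambda=0,
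$$

which is (29). The determinant of the exact reduced system is holomorphic in $\Lambda$ and converges locally uniformly to this polynomial. By Hurwitz's theorem it has a zero tending to $\Lambda_*$.

In the moving frame the roll is an equilibrium of a semilinear parabolic equation with quadratic nonlinearity. An eigenvalue with positive real part then implies instability in the sense of Lyapunov [16, Theorem 5.1.3]. ∎

The mechanism is the modulation along the crests predicted in [5], but the jet changes its rate. If $W$ is omitted, as it is for these perturbations in [6], the same calculation gives $\Lambda=q\sqrt{1/2-b^2q^2}$, which is linear in $q$ for long waves. Equation (29) gives instead

$$
0<\Lambda_*<\frac{\sigma q^2}3,\qquad \Lambda_*\sim\frac{\sigma q^2}{3}\quad(q\to0).
$$

In this limit modulations grow as if by diffusion with the negative coefficient $-\sigma/3$, independently of $\tau$ and $R_S$.

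## 11. Conclusion

The family (20) describes oscillatory double-diffusive convection for any finite set of roll directions. It has a proved relative error $O(\varepsilon)$, for both the convection and the mean flow, on the time scale $\varepsilon^{-2}$. It differs from the family of [6] by a stress that drives jets, and that term affects the solution at leading order. For periodic envelopes the family has a limit independent of $\varepsilon$, in which different rolls interact nonlocally. All small travelling rolls near an oscillatory onset are unstable in three dimensions, with the transverse growth rate determined by (29).

The results concern the onset wavenumber $k_c$, mean flows of the size $\varepsilon^2$ that the convection itself generates, and bounded intervals of $T$. They do not cover the narrow cells with $k\gg k_c$ simulated in [6], and they do not establish that the instability leads to chaos.
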